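\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}

\title[Exact values for induced pentagons]{Exact values, extremal graphs, and sums of five squares for induced pentagons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xu proved that a graph with $m$ edges has at most $192(m/40)^{5/2}$ induced
pentagons, a bound that is attained only when $m/40$ is a square. We solve
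the exact problem for every sufficiently large $m$: the maximum is attained
by a triangle-free graph that consists of a blow-up of the Clebsch graph
and one further vertex. Unless $m$ is within a constant of some $5N^2/32$,
all extremal graphs belong to two explicit families. The first consists of
almost balanced blow-ups with a partially joined vertex. The second consists
of unbalanced blow-ups, indexed by integer points on a sphere in $\R^5$ and
selected by congruences modulo $3$ and $4$. This gives an expansion of the
maximum with remainder $O(m^{5/4+\varepsilon})$, in place of the known
$O(m^{15/8})$, and the exponent $5/4$ cannot be lowered. It also gives closed
formulas. For instance, for large $q$ and $0\le j<5q/3$, the maximum at
$m=40q^2+j$ equals $192q^5+6q^2\lfloor2j^2/5\rfloor$.
\end{abstract}

\maketitle

\section{Introduction and results}

Let $I_5(G)$ count the induced pentagons of a graph $G$, and let $\rho(m)$
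be its maximum over graphs with $m$ edges. A graph attaining the maximum is
\emph{extremal}. Wang, Zhao, and Lu~\cite{Wang} and Chao, Cohen Antonir, Li,
and Yu~\cite{Chao} conjectured that blow-ups of $C_5$ are asymptotically
extremal. Xu~\cite{Xu} disproved this and found the right constant. Put
\[
 x=\sqrt{32m/5},\qquad k=x/16,\qquad \alpha=x-\lfloor x\rfloor .
\]
The main theorem of \cite{Xu} gives $\rho(m)\le192k^5$, with equality exactly
for balanced blow-ups of the Clebsch graph, so only when $k$ is an integer.
The same paper proves
\begin{equation}\label{eq:xu}
 \rho(m)=192k^5-20(1-\alpha)\min\{3\alpha,1\}\,k^4+O(m^{15/8})
\end{equation}
and shows that, for each fixed $j$, the function $\rho(40q^2+j)$ is
eventually a polynomial in $q$. Here we treat all large $m$ exactly.
Isolated vertices are allowed everywhere and are otherwise ignored.

\begin{theorem}[Structure for every large edge count]\label{thm:structure}
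For every sufficiently large $m$, some extremal graph is triangle-free and
becomes a Clebsch blow-up when one vertex is deleted. Every extremal graph
either has this form or is obtained from a Clebsch blow-up by adding one
edge or by deleting at most three edges.
\end{theorem}

To identify the class sizes, we realize the Clebsch graph $\Cl$ on
\[
 \Omega=\{v\in\{-1,1\}^5:v_1v_2v_3v_4v_5=1\},
\]
two vectors being adjacent when they agree in exactly one coordinate. For a
vector $n=(n_v)_{v\in\Omega}$ of class sizes, put
\[
 N=\sum_vn_v,\qquad X_i=\sum_vn_vv_i,\qquad Y_{il}=\sum_vn_vv_iv_l\quad(i\ne l).
\]
We regard $Y$ as a symmetric $5\times5$ matrix with zero diagonal, write
$|Y|^2=\sum_{i<l}Y_{il}^2$, and denote its largest eigenvalue by
$\lambda(Y)$. The triple $(N,X,Y)$ determines $n$.

\emph{The family $\cL(m)$.} Write $\lfloor x\rfloor=16q+r$ with $0\le r<16$.
Choose a set $S$ of $r$ vertices of $\Cl$ spanning
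$e_r=\lfloor r(r+4)/8\rfloor$ edges, which is the largest possible number.
Take the blow-up with classes of size $q+1$ on $S$ and $q$ elsewhere. Add
one vertex of degree $m-40q^2-5qr-e_r$, and divide its neighbors as equally
as possible among the five classes adjacent to some class.

\emph{The family $\cU(m)$.} This consists of the Clebsch blow-ups with
$N=\lceil x\rceil$ vertices and $m$ edges for which $(|Y|^2,\lambda(Y))$ is
the following pair $(\kappa_m,\lambda_m)$.
\begin{center}
\begin{tabular}{cccc}
\toprule
 &\multicolumn{3}{c}{$(N^2-m)\bmod 3$}\\
$N\bmod4$&$0$&$1$&$2$\\
\midrule
$0$&$(0,0)$ or $(24,2\sqrt6)$&$(16,4)$&$(32,\eta_0)$\\
$1$&$(18,3)$&$(10,4)$&$(26,\eta_1)$\\
$2$&$(24,6)$&$(16,4)$&$(32,\eta_2)$\\
$3$&$(18,4)$&$(10,1)$&$(26,5)$\\
\bottomrule
\end{tabular}
\end{center}
In the first cell, $(0,0)$ applies exactly when $4\mid m+N^2/16$. The numbers
$\eta_0\approx5.806$, $\eta_1\approx4.868$, and $\eta_2\approx5.557$ are the
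largest roots of
\[
 z^3-4z^2-16z+32,\qquad z^3-2z^2-23z+44,\qquad z^3-28z-16,
\]
respectively. In $\cU(m)$ the matrix $Y$ ranges over a fixed finite set, and
$X$ is an integer point of the sphere $3|X|^2=5N^2-32m+\kappa_m$.

Let $\rho_-(m)$ and $\rho_+(m)$ be the largest values of $I_5$ on $\cL(m)$
and on $\cU(m)$, and put $\delta(m)=\min_{N\in\Z}|m-5N^2/32|$.

\begin{theorem}[Exact value and extremal graphs]\label{thm:exact}
There is an absolute constant $J$ such that, for all sufficiently large $m$
with $\delta(m)>J$, every extremal graph lies in $\cL(m)\cup\cU(m)$. Thus
\[
 \rho(m)=\max\{\rho_-(m),\rho_+(m)\}.
\]
The first term is the larger if $\alpha<1/3-J/x$, and the second is the
larger if $\alpha>1/3+J/x$.
\end{theorem}

For the expansions, put $R_r=r(r+4)-8e_r$, which is $0,5,4,5$ for
$r\equiv0,1,2,3\pmod4$, and
\[
 (b_0,\dots,b_{15})=(0,0,0,0,1,0,1,1,2,1,2,2,3,3,4,5).
\]

\begin{theorem}[Expansions]\label{thm:expansion}
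Let $m$ be large and $\delta(m)>J$. With $t=\lfloor x\rfloor/16$,
$j=m-40t^2$, and $\beta=j/(5t)$,
\begin{multline}\label{eq:lower}
 \rho_-(m)=192t^5+\frac{12}5j^2t^2\\
 -t^3\left[\frac32R_r+24\beta\Bigl(e_r-\frac{5r^2}{32}\Bigr)
 +12\beta^2\Bigl(b_r-\frac{3r}8\Bigr)\right]+O(m).
\end{multline}
With $t=\lceil x\rceil/16$ and $D=40t^2-m$, for each fixed
$0<\varepsilon<1/4$,
\begin{equation}\label{eq:upper}
 \rho_+(m)=\frac t3(m-16t^2)^2+\frac{\lambda_m}2Dt^2-\frac{\kappa_m}2t^3
 +O\bigl(mD^{1/2+\varepsilon}\bigr).
\end{equation}
\end{theorem}

Since $D=O(\sqrt m)$, these formulas give $\rho(m)$ with error
$O(m^{5/4+\varepsilon})$ whenever $\delta(m)>J$. They also settle the true
size of the remainder in \eqref{eq:xu}.

\begin{corollary}[The optimal remainder]\label{cor:remainder}
Formula \eqref{eq:xu} holds with remainder $O(m^{3/2})$, and it does not hold
with remainder $o(m^{3/2})$.
\end{corollary}

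\begin{corollary}[Closed formulas]\label{cor:closed}
Let $q$ be a sufficiently large integer. For all integers $0\le j<5q/3$,
\begin{equation}\label{eq:closed1}
 \rho(40q^2+j)=192q^5+6q^2\lfloor2j^2/5\rfloor .
\end{equation}
For all integers $0\le i\le5q/18$,
\begin{equation}\label{eq:closed2}
 \rho(40q^2-12i)=48q(2q^2-i)^2
 +96\max\{z_1z_2z_3z_4z_5:z\in\Z^5,\ |z|^2=2i\}.
\end{equation}
\end{corollary}

Thus $\rho$ encodes the problem of maximizing the product of five integers
with a given sum of squares, which explains why a maximum over a sphere
remains in Theorem~\ref{thm:exact}. If $2i$ is five times a square and $i$
has order $q$, the last term of \eqref{eq:closed2} has order $m^{5/4}$. Hence
the exponent $5/4$ above cannot be lowered.

The Clebsch graph first entered pentagon counting in the bounded-degree
problem of Davey, Hurley, de Joannis de Verclos, Kang, and
Volec~\cite{Davey}. For a prescribed number of vertices, the step from the
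asymptotic theorem of Balogh, Hu, Lidick\'y, and Pfender~\cite{Balogh} to
an exact one was made by Lidick\'y, Mattes, and Pfender~\cite{Lidicky}.
Deducing exact results from stability is a standard strategy; see Pikhurko,
Slia\v can, and Tyros~\cite{Pikhurko} for its form in flag algebra problems.

Our starting point is the stability theorem of \cite{Xu}. The two mechanisms
behind $\cL(m)$ and $\cU(m)$, a partial clone and a displacement in the
negative eigenspace, are due to Xu, who used them to prove \eqref{eq:xu}.
Section~\ref{sec:regimes} repeats his first-order accounting in order to
extract its equality cases. The new work is the removal of the remaining
defects, uniformly in $\alpha$, and the solution of the resulting integer
problems. We use Sardari's theorem~\cite{Sardari} to find integer points on
spheres. As in \cite{Xu}, the threshold for $m$ is not explicit. When
$\delta(m)\le J$, Theorem~\ref{thm:structure} and the stability theorem leave
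a bounded list of candidates, which we evaluate only in the cases covered by
Corollary~\ref{cor:closed}.

Sections~\ref{sec:clebsch} and~\ref{sec:families} study blow-ups and evaluate
the two families. Section~\ref{sec:regimes} shows that extremal graphs with
$\delta(m)\to\infty$ are close to one of two shapes, and
Sections~\ref{sec:L} and~\ref{sec:U} make these shapes exact.
Section~\ref{sec:bounded} treats bounded $\delta(m)$, and
Section~\ref{sec:proofs} completes the proofs.

\section{The Clebsch graph in spectral coordinates}\label{sec:clebsch}

\subsection{Local counts}

The set $\Omega$ is a group under coordinatewise multiplication, with
identity $\iota$. Let $s_i$ have entry $1$ in position $i$ and $-1$ elsewhere.
The edges of \emph{direction} $i$ are the pairs $\{v,vs_i\}$. The relations
among the $s_i$ are generated by $s_i^2=\iota$ and $s_1\cdots s_5=\iota$.
Hence $\Cl$ is triangle-free, nonadjacent vertices have two common neighbors,
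and each pentagon uses every direction once. There are $192$ pentagons. A
vertex lies in $60$ of them, an edge in $24$, and a nonadjacent pair in $12$.
A triple spanning two, one, or no edges lies in $6$, $4$, or $0$.
Translations and coordinate permutations are automorphisms.

Write $\cN(v)$ and $\cN[v]$ for the open and closed neighborhoods of $v$. The
set $\cP=\Omega\setminus\cN[\iota]$ consists of the ten vertices
$w_{il}=s_is_l$. Two of them are adjacent when their index pairs are disjoint,
so they induce the Petersen graph. Distinct nonadjacent vertices $u,v$ are
joined by six paths with three edges. Let $\pi_{uv}(n)$ be the sum, over these
paths, of the product of the sizes of the two inner classes. For $s_i$ and
$s_l$ we abbreviate this to
\begin{equation}\label{eq:pi}
 \pi_{il}(n)=\sum_{a,b\notin\{i,l\},\ a\ne b}n_{w_{ia}}n_{w_{lb}}.
\end{equation}
A pentagon, or an induced path on four or five vertices, has no twins. In a
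blow-up it therefore uses distinct classes.

For $p\in\R_{\ge0}^\Omega$, let $d(p)=\sum_vp_v$, and let $\mu(p)$ be the sum
of $p_up_v$ over unordered pairs of distinct nonadjacent vertices.

\begin{lemma}[Independent sets]\label{lem:independent}
An independent set of $\Cl$ has at most five vertices, and those with five are
the sets $\cN(v)$. Moreover $\mu(p)\le\frac25d(p)^2$, with equality only for
multiples of the indicators $\one_{\cN(v)}$.
\end{lemma}
\begin{proof}
An independent set containing $\iota$ corresponds to a family of pairwise
intersecting pairs in $\{1,\dots,5\}$. Such a family has at most four members,
and four members share an index $i$; the set is then $\cN(s_i)$.

For the inequality we use the merging argument of Motzkin and
Straus~\cite{MS}. Fix $d(p)=1$. If a maximizer has adjacent vertices in its
support, then moving the weight of either to the other gives a maximizer, by
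linearity. A maximizer with independent support is uniform on a neighborhood,
and has value $2/5$. If other maximizers existed, one of least support would
yield two distinct neighborhoods sharing four vertices, which is impossible.
\end{proof}

\subsection{The edge and pentagon polynomials}

Let $E(n)$ and $P(n)$ be the polynomials that count the edges and pentagons of
the blow-up with class sizes $n$. The functions $1$, $v_i$, and $v_iv_l$ form
an orthogonal eigenbasis of the adjacency matrix $A$ of $\Cl$, with
eigenvalues $5$, $-3$, and $1$. We always write $t=N/16$ and $n=t\one+h$, where
$h=h_-+h_+$ and
\[
 h_-(v)=\frac1{16}\sum_iX_iv_i,\qquad h_+(v)=\frac1{16}\sum_{i<l}Y_{il}v_iv_l .
\]
Then $16\|h\|^2=|X|^2+|Y|^2$, and
\begin{equation}\label{eq:edges}
 E(n)=40t^2+E(h),\qquad 32E(h)=|Y|^2-3|X|^2 .
\end{equation}

\begin{lemma}[Pentagon expansion]\label{lem:polynomial}
There are homogeneous polynomials $P_i$ of degree $i$ such that
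\begin{gather}
 P(n)=192t^5-\tfrac32t^3|X|^2+t^2P_3(h)+tP_4(h)+P_5(h),\label{eq:P}\\
 P_3(h)=\tfrac3{64}X^{T}YX+\sum_v\bigl(8h_+(v)^2h_-(v)-4h_+(v)^3\bigr).\label{eq:P3}
\end{gather}
If $Y=0$, then
\begin{equation}\label{eq:Yzero}
 P(n)=192t\Bigl(t^2-\frac{|X|^2}{256}\Bigr)^2+\frac3{1024}X_1X_2X_3X_4X_5 .
\end{equation}
\end{lemma}
\begin{proof}
By the local counts and $\sum_vh_v=0$, the coefficient of $t^4$ vanishes, and
that of $t^3$ is $6h^T(A-I)h=-24\|h_-\|^2$. Let $\Sigma_i$ be the sum of
$h_uh_vh_w$ over triples spanning $i$ edges, so that
$P_3=6\Sigma_2+4\Sigma_1$. With products of functions taken pointwise,
\[
 2\Sigma_2+\Sigma_1=-\sum_vh^2Ah,\qquad
 2\Sigma_2=\sum_v\bigl(h(Ah)^2-h^2Ah\bigr).
\]
Hence $P_3=-\sum_vh\,Ah\,(3h+Ah)$. Substitute $Ah=h_+-3h_-$ and use
$12\sum_vh_+h_-^2=\frac3{64}X^TYX$ to obtain \eqref{eq:P3}.

Now let $Y=0$ and $y=X/16$. Invariance under permutations and even sign
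changes of $y$ gives
\[
 P=192t^5-384t^3|y|^2+t\Bigl(a\sum_iy_i^4+b\sum_{i<l}y_i^2y_l^2\Bigr)
 +c\,y_1\cdots y_5 .
\]
For $t=1$ and $y=(1,0,0,0,0)$, the support of $n$ induces a matching, so $P=0$
and $a=192$. For $t=1$ and $y=-\iota$ it induces a star, so $10b-c=768$. For
$t=3$ and $y=\iota$, the vector $n$ is $4$ on $\cP$ and $0$ on $\cN(\iota)$. The
Petersen graph has twelve pentagons, so $P=12\cdot4^5$ and $30b+c=14592$. Thus
$b=384$ and $c=3072$, which is \eqref{eq:Yzero}.
\end{proof}

\subsection{Integer vectors}

Call $(N,X,Y)$ \emph{integral} if it comes from some $n\in\Z^\Omega$; negative
entries are permitted. Integral triples form a group. Their entries all have
the parity of $N$, and for distinct $i,l,a$,
\begin{equation}\label{eq:cong}
 N+Y_{il}+Y_{la}+Y_{ia}\equiv0,\qquad N+X_i+X_l+Y_{il}\equiv0\pmod4,
\end{equation}
because this holds for each unit vector $\mathbf e_v$. Call $Y$
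\emph{admissible for $N$} if its off-diagonal entries have the parity of $N$
and satisfy the first congruence. From \eqref{eq:edges} we also get
\begin{equation}\label{eq:X}
 |X|^2=N^2+4\sum_vn_v^2-8E(n).
\end{equation}
So an integral triple has $|X|^2\equiv R_N\pmod8$, and in particular
$|X|^2\ge R_N$, where $R_N$ is $0,5,4,5$ for $N\equiv0,1,2,3\pmod4$.

\begin{lemma}[Integrality]\label{lem:integral}
\textup{(a)} Let $(N',X',Y')$ have integer entries. If the five numbers
$X'_i+\sum_lY'_{il}$ have the same parity and
$N'+\sum_iX'_i+\sum_{i<l}Y'_{il}\equiv0\pmod4$, then $4(N',X',Y')$ is integral.
In particular $(0,8z,0)$ is integral if $z\in\Z^5$ has even sum.

\textup{(b)} If $Y$ is admissible for $N$, then $(N,X,Y)$ is integral for some $X$.
\end{lemma}
\begin{proof}
Put $g(v)=N'+\sum_iX'_iv_i+\sum_{i<l}Y'_{il}v_iv_l$. Modulo $4$, the
difference $g(\iota)-g(v)$ is twice the sum of $X'_i+\sum_lY'_{il}$ over the
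indices with $v_i=-1$. There is an even number of these, so $4\mid g(v)$. The
vector $g/4$ proves (a).

For (b), subtract the triple of $N\mathbf e_\iota$ to reduce to $N=0$. Then
$Y/2$ has even sum on each triangle, so its odd entries form a cut of $K_5$.
Subtracting the triple of a suitable $\mathbf e_\iota-\mathbf e_v$ reduces to
$Y=4Y'$. Choose $X'_i\equiv c+\sum_lY'_{il}\pmod2$, where
$c=\sum_{i<l}Y'_{il}$. After adding $2$ to $X'_1$ if necessary, (a) applies.
\end{proof}

The next lemma will be needed only for bounded $\delta(m)$.

\begin{lemma}[Covering]\label{lem:cover}
If $R>R_N$ and $R\equiv R_N\pmod8$, there is an integral triple $(N,X,Y)$
with $|X|^2=R$ and $|Y|^2\le56$.
\end{lemma}
\begin{proof}
Let $N$ be odd. Negating if necessary, assume $N\equiv1\pmod4$. By the
three-square theorem, $R-10$ is a sum of three odd squares. So there is $X$
with $|X|^2=R$, $X_1=1$, $X_2=-3$, and all $X_i\equiv1\pmod4$. For a graph $K$
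on $\{1,\dots,5\}$, let $Y$ be $-3$ on the edges of $K$ and $1$ on the other
pairs. Subtract the triple of $\mathbf e_\iota$ and apply
Lemma~\ref{lem:integral}(a). We see that $(N,X,Y)$ is integral provided that
$e(K)$ lies in a prescribed class modulo $4$ and the odd-degree vertices of
$K$ form a prescribed set. This set contains exactly one of $1,2$, so its size
is two or four. For size two, use a path with one to four edges. For size
four, use $2K_2$, $K_{1,3}$, $K_{1,4}$, or a triangle with pendant edges at two
vertices. Then $|Y|^2=10+8e(K)\le50$.

Let $N$ be even. By the four-square theorem there is $Z\in\Z^5$ with
$|Z|^2=R/4$ and entries of both parities: take $Z_1=0$ if $R/4$ is odd, and
$Z_1=1$ otherwise. Put $X=2Z$. Then $(X-N\iota)/2$ has even sum. The
differences of elements of $\Omega$ generate all doubles of integer vectors
with even sum, so $(N,X,Y)$ is integral for some $Y$. By \eqref{eq:cong}, the
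graph $K$ of pairs with $Y_{il}\equiv2\pmod4$ is $K_{1,4}$, $K_{2,3}$, or the
complement of one of these. Write $Y=2\cdot\one_K+4Y'$.

By Lemma~\ref{lem:integral}(a), we may replace $Y'$ by any matrix with the same
row sums modulo $2$ and the same total $\sum_{i<l}Y'_{il}$ modulo $4$. The row
parities and the parity of the total range over a five-dimensional space over
$\mathbb F_2$. For each of the four graphs $K$, the pairs in $K$ span a
hyperplane, and every other pair lies outside it. So the required parities are
obtained with entries $0$ or $-1$ on $K$ and with one or two entries $\pm1$ off
$K$. The sign of one of the latter corrects the total modulo $4$. Then
$|Y|^2\le4\cdot6+2\cdot16=56$.
\end{proof}

\section{The two families}\label{sec:families}

\subsection{Dense subsets and a partial vertex}

For $g\in\Z^\Omega$ with sum $r$, put
\begin{equation}\label{eq:xiomega}
 \xi=\frac{|X|^2-R_r}8,\qquad \omega=\sum_v\binom{g_v}2 .
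\end{equation}
Both are nonnegative integers, and \eqref{eq:X} gives $E(g)=e_r+\omega-\xi$.
Thus an $r$-set spans at most $e_r$ edges. Call it \emph{dense} if it spans
exactly $e_r$. The indicators of dense sets are the vectors with $\xi=\omega=0$.

\begin{lemma}[Dense sets]\label{lem:dense}
For $0\le r<16$, dense $r$-sets exist, and the minimum of $|S\cap\cN[\iota]|$
over them is $b_r$. Every $g\in\Z^\Omega$ with sum $r$ satisfies
$g(\cN[\iota])\ge b_r-2-\omega$.
\end{lemma}
\begin{proof}
Let $Q$ be the pentagon $w_{12}w_{34}w_{15}w_{23}w_{45}$. For $r\le3$ take a
subpath of $Q$, and for $r=5$ take $Q$. For $r=4$ take
$\{w_{12},w_{45},w_{13},s_1\}$, and for $r=6$ take $Q\cup\{s_1\}$. For $r=7,8$,
add $w_{13}$ and then $s_3$ to this last set. For $r=9,10$, add $s_5$ and then
$s_1$ to $\cP\setminus\{w_{12},w_{34}\}$. For $r=11,12$, add $s_3,s_4$ and then
$s_5$ to $\cP\setminus\{w_{12}\}$. For $r\ge13$, add $r-10$ of the $s_i$ to
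$\cP$. These sets are dense and attain $b_r$.

The largest numbers of edges on $i=0,\dots,10$ vertices of the Petersen graph are
\[
 (p_0,\dots,p_{10})=(0,0,1,2,3,5,6,8,10,12,15).
\]
An $r$-set with $b\le5$ vertices in $\cN[\iota]$ has $b\ge r-10$ and spans at
most $p_{r-b}+4b$ edges. This excludes $b<b_r$, except for $(r,b)=(8,1)$. In
that case $\cP\setminus S$ would be a path on three vertices, whose index pairs
cover $\{1,\dots,5\}$. No $s_i$ then has four neighbors in $S\cap\cP$, so $S$ is
not dense.

Finally, every integer $y$ satisfies $\max\{-y,y-1\}\le\binom y2$. Hence
$g(\cN[\iota])\ge-\omega$ and $g(\cP)\le10+\omega$. Now use
$b_r\le\max\{0,r-10\}+2$.
\end{proof}

Suppose that a new vertex is joined to $d_i$ vertices of class $s_i$ for each
$i$. The resulting graph is triangle-free, and its number of pentagons is
\begin{equation}\label{eq:partial}
 P(n)+\sum_{i<l}d_id_l\,\pi_{il}(n).
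\end{equation}
If it has $m=40t^2+j$ edges, then $\sum_id_i=j-E(h)$. Put $\beta=j/(5t)$, and
suppose that $\beta$, $h$, and the differences $d_i-d_l$ are bounded. Each
vertex of $\cP$ occurs twelve times in the sums \eqref{eq:pi}, and
$h(\cP)=-h(\cN[\iota])$. So \eqref{eq:partial} equals
\begin{equation}\label{eq:partialexp}
 192t^5+\tfrac{12}5j^2t^2
 -t^3\bigl[\tfrac32|X|^2+24\beta E(h)+12\beta^2h(\cN[\iota])\bigr]+O(t^2).
\end{equation}

\begin{proof}[Proof of \eqref{eq:lower}]
For $J$ large, the prescribed degree of the new vertex lies between $0$ and
$5q$, so $\cL(m)$ is nonempty. By symmetry, assume that its neighbors lie in
the classes $s_i$. Then $|X|^2=R_r$, $E(h)=e_r-5r^2/32$, and
$h(\cN[\iota])=|S\cap\cN[\iota]|-3r/8$. Apply \eqref{eq:partialexp} and
Lemma~\ref{lem:dense}.
\end{proof}

\subsection{Blow-ups on a sphere}

In this subsection $N=\lceil x\rceil$ and $D=40t^2-m$. Suppose that
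$n\in\Z^\Omega$ has sum $N$ and that $E(n)+T_+-T_-=m$ for nonnegative integers
$T_\pm$. Put
\[
 \kappa=|Y|^2+32T_++16T_- .
\]
Then \eqref{eq:edges} gives
\begin{equation}\label{eq:kappa}
 3\bigl(|X|^2+16T_-\bigr)=32D+\kappa .
\end{equation}

\begin{lemma}[The table]\label{lem:table}
We have $\kappa=\kappa_m+24i$ for an integer $i\ge0$. If $i=0$, then
$\lambda(Y)\le\lambda_m$, with equality only if $T_+=T_-=0$. If $i\ge1$, then
$\lambda(Y)\le\lambda_m+6.4i$. Some admissible $Y$ has $|Y|^2=\kappa_m$ and
$\lambda(Y)=\lambda_m$; if $N$ is even and $\kappa_m>0$, it can be chosen with
an entry $Y_{il}\not\equiv N\pmod4$.
\end{lemma}
\begin{proof}
By \eqref{eq:kappa}, $\kappa\equiv32m-5N^2\equiv N^2-m\pmod3$. We list the
short admissible matrices.

Let $N\equiv1\pmod4$. Conjugating by a diagonal sign matrix, we may assume that
the off-diagonal entries in the first row are $1$ modulo $4$. By admissibility
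all off-diagonal entries are then $1$ modulo $4$. So $|Y|^2\ge10$ and
$|Y|^2\equiv2\pmod8$. If $|Y|^2\le26$, then at most two entries above the
diagonal are $-3$ and the others are $1$. The spectra are as follows.
\begin{center}
\begin{tabular}{lcl}
\toprule
entries $-3$&$|Y|^2$&eigenvalues\\
\midrule
none&$10$&$4,-1,-1,-1,-1$\\
one&$18$&$3,3,-1,-1,-4$\\
two, disjoint&$26$&$3,\ 3,\ -5,\ (-1\pm\sqrt{17})/2$\\
two, incident&$26$&$-1,-1$, roots of $z^3-2z^2-23z+44$\\
\bottomrule
\end{tabular}
\end{center}
The roots of the cubic exceed $-5$. For $N\equiv3\pmod4$ the admissible
matrices are the negatives of those for $N\equiv1$.

Let $N$ be even. The pairs with $Y_{il}\equiv2\pmod4$ form a cut of $K_5$ if
$4\mid N$, and the complement of a cut otherwise. Hence $8\mid|Y|^2$. Signs are
unrestricted, so the largest eigenvalue is maximized by nonnegative entries.
For $|Y|^2\le32$ the entries are $0$, $2$, or $4$, and the possibilities are as
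follows.
\begin{center}
\begin{tabular}{clccl}
\toprule
$N\bmod4$&graph of $2$'s&number of $4$'s&$|Y|^2$&largest $\lambda(Y)$\\
\midrule
$0$&empty&$0,1,2$&$0,16,32$&$0,\ 4,\ 4\sqrt2$\\
$0$&$K_{1,4}$&$0,1$&$16,32$&$4,\ \eta_0$\\
$0$&$K_{2,3}$&$0$&$24$&$2\sqrt6$\\
$2$&$K_2\cup K_3$&$0,1$&$16,32$&$4,\ \eta_2$\\
$2$&$K_4$&$0$&$24$&$6$\\
\bottomrule
\end{tabular}
\end{center}

It remains to decide when $\kappa=0$ is possible. The triple $(N,X,0)$ is
integral exactly when $N=4\nu$, $X=4Z$, and
\begin{equation}\label{eq:Z}
 Z_i\equiv\nu\pmod2\quad\text{for all }i,\qquad \nu+\sum_iZ_i\equiv0\pmod4 .
\end{equation}
Necessity follows from \eqref{eq:cong} and $4n_v=\nu+Z\cdot v$, and sufficiency
from Lemma~\ref{lem:integral}(a). These conditions give
$|Z|^2\equiv5\nu^2\pmod8$, so
$E(n)=(5\nu^2-3|Z|^2)/2\equiv-\nu^2\pmod4$. Thus $\kappa=0$ forces
$4\mid m+N^2/16$.

In every case $\kappa$ is determined modulo $24$, and $\kappa_m$ is the least
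value not excluded. Suppose $\kappa=\kappa_m$ and $T_++T_->0$. Then
$|Y|^2\le\kappa_m-16$. Either $Y=0$ and $\lambda_m>0$, or
$\lambda(Y)\le4<\lambda_m$. This proves the assertions for $i=0$, and the lists
also prove the last assertion. For $i\ge1$, the trace of $Y$ is zero, so
$\lambda(Y)\le\sqrt{8\kappa/5}$. Each entry of the table satisfies
$\sqrt{8(\kappa_m+24)/5}<\lambda_m+6.4$, and $\sqrt{8\cdot24/5}<6.4$.
\end{proof}

If $Y$ and $T_\pm$ are bounded and $1\le D=O(t)$, then $|X|^2=32D/3+O(1)$. By
\eqref{eq:Yzero},
\[
 P_4(h)=192(|X|/16)^4+O(|X|^3+1)=D^2/3+O(D^{3/2}).
\]
Lemma~\ref{lem:polynomial} and \eqref{eq:kappa} therefore give
\begin{equation}\label{eq:sphere}
 P(n)-24T_-t^3=\frac t3(m-16t^2)^2-\frac\kappa2t^3
 +\frac3{64}t^2X^TYX+O(t^2\sqrt D),
\end{equation}
where $\frac t3(m-16t^2)^2=192t^5-16Dt^3+\frac13D^2t$.

We use the following special case of Sardari's strong approximation theorem
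\cite[Theorem~1.2]{Sardari}. Its local conditions at odd primes hold
automatically for five squares.

\begin{theorem}[Sardari]\label{thm:sardari}
Fix $\varepsilon>0$, and let $R$ be an integer that is large in terms of
$\varepsilon$. Suppose that $X^*\in\Z_2^5$ satisfies $\sum_i(X_i^*)^2=R$. For
every unit vector $y\in\R^5$ there is $X\in\Z^5$ with $|X|^2=R$,
$X\equiv X^*\pmod{16}$, and $|X/\sqrt R-y|\le R^{-1/4+\varepsilon}$.
\end{theorem}

\begin{proof}[Proof of \eqref{eq:upper}]
The upper bound follows from \eqref{eq:sphere} and $X^TYX\le\lambda_m|X|^2$.
For the lower bound, put $R=(32D+\kappa_m)/3$. This is an integer, and it is
large because $D>J$. Any integral triple with $|X|^2=R$ and $|Y|^2=\kappa_m$
has $E(n)=m$ and positive class sizes.

Suppose $\kappa_m=0$, and write $N=4\nu$. Then $R/16=(5\nu^2-2m)/3$ is an
integer congruent to $5\nu^2$ modulo $8$. For odd $\nu$, write it as a sum of
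five odd squares and adjust one sign. For even $\nu$, write $R/64$ as a sum of
five squares and double them. In both cases we obtain $Z$ satisfying
\eqref{eq:Z}, and \eqref{eq:sphere} applies.

Suppose $\kappa_m>0$. Take $Y$ from the last assertion of
Lemma~\ref{lem:table}, and an integral triple $(N,X^0,Y)$. By \eqref{eq:edges},
$|X^0|^2\equiv R\pmod{32}$. There is $z\in\Z^5$ with even sum and
$X^0\cdot z\equiv2\pmod4$. For odd $N$ take twice a coordinate vector. For even
$N$ take the indicator of a pair with $Y_{il}\not\equiv N\pmod4$, and use
\eqref{eq:cong}. Now
\[
 |X^0+8\theta z|^2=|X^0|^2+32\bigl(\tfrac12(X^0\cdot z)\theta+2|z|^2\theta^2\bigr).
\]
By Hensel's lemma this equals $R$ for some $\theta\in\Z_2$. Apply
Theorem~\ref{thm:sardari} with $X^*=X^0+8\theta z$, with $\varepsilon/2$, and
with a unit eigenvector $y$ for $\lambda_m$. The resulting triple $(N,X,Y)$ is
integral by Lemma~\ref{lem:integral}(a), and
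$X^TYX\ge\lambda_mR-O(R^{1/2+\varepsilon})$. Conclude by \eqref{eq:sphere}.
\end{proof}

\section{From stability to two regimes}\label{sec:regimes}

\subsection{Templates and edits}

A \emph{template} for $G$ is a graph $H$ on $V(G)$ consisting of a Clebsch
blow-up and some isolated vertices, which we call \emph{loose}. The symbols
$n,N,t,h,X,Y$ refer to this blow-up. A pair on which $G$ and $H$ differ is
\emph{wrong}. Let $T_-$ count the missing edges, $T_+$ the extra edges, and put
$T=T_++T_-$. Thus
\begin{equation}\label{eq:m}
 m=40t^2+E(h)+T_+-T_- .
\end{equation}
An extra edge is \emph{neutral} if it lies inside a class or meets a loose
vertex. Let $T_0$ count the other extra edges. We always have $T=O(t)$, so after
discarding isolated loose vertices there are $O(t)$ vertices.

For $p\in[0,1]^\Omega$, let $c(p)$ be the sum of $p_u(1-p_{u'})(1-p_{v'})p_v$
over the induced paths $uu'v'v$ of $\Cl$, each counted once. Put
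$\gamma(p)=12d(p)-c(p)$, and let $\mathcal M$ consist of the zero vector and the
sixteen vectors $\one_{\cN(v)}$. We use the following results of Xu.

\begin{proposition}[Xu~\cite{Xu}]\label{prop:xu}\leavevmode
\begin{enumerate}
\item[(a)] For large $m$ we have $192k^5-\rho(m)=O(k^3(\delta(m)+1))$, and every
extremal graph has a template with $T+\|h\|^2=O(\delta(m)+1)$.
\item[(b)] $192k^5-\rho(m)\le20(1-\alpha)\min\{3\alpha,1\}k^4+o(k^4)$.
\item[(c)] For every $p\in[0,1]^\Omega$ we have $c(p)\le60$ and
$\gamma(p)\ge\operatorname{dist}_1(p,\mathcal M)/272$.
\end{enumerate}
\end{proposition}

Part (a) is Theorem~10.1 of \cite{Xu} followed by its Theorem~9.3. Part (b) is
its Proposition~11.2, and part (c) consists of its Lemma~11.1 and inequality
(79). Lemma~\ref{lem:independent} gives in addition
\begin{equation}\label{eq:c}
 c(p)\le6\mu(p)\le\tfrac{12}5d(p)^2 .
\end{equation}

\begin{lemma}[First-order edits]\label{lem:first}
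Suppose that $T+\|h\|^2=O(t)$ and that each vertex is in at most $w$ wrong
pairs. Then
\[
 I_5(G)=P(n)-(24T_-+6T_0)t^3+O\bigl(t^2T(w+\|h\|)\bigr).
\]
\end{lemma}
\begin{proof}
First change a single pair of $H$; these counts are those of
\cite[Lemma~A.3]{Xu}. Deleting an edge destroys $24t^3+O(t^2\|h\|)$ pentagons
and creates none. A neutral edge changes nothing, since its ends are twins or
one has degree one. An edge between classes $v$ and $vs_as_b$ destroys
$12t^3+O(t^2\|h\|)$ pentagons. The ones it creates come from induced paths with
directions $c,a,b,c$ or $c,b,a,c$, where $c\notin\{a,b\}$, so there are
$6t^3+O(t^2\|h\|)$ of them. These changes add up, apart from the
$O(t^2Tw+tT^2)$ five-sets containing two wrong pairs.
\end{proof}

For a loose vertex $z$, let $\mathbf d_z\in\Z^\Omega$ record its numbers of
neighbors in the classes.

\begin{lemma}[Neutral edits]\label{lem:neutral}
If $T+\|h\|^2=O(t)$ and all wrong pairs are neutral extra edges, then
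\[
 I_5(G)=P(n)+\bigl(6t^2+O(t\|h\|)\bigr)\sum_{z\text{ loose}}\mu(\mathbf d_z)+O(tT^3).
\]
\end{lemma}
\begin{proof}
Suppose that an induced pentagon contains two vertices of one class, or two
loose vertices. Each of the two has a further neighbor on the pentagon that is
not adjacent to the other, and these give two disjoint extra edges. So there
are $O(tT^2)$ such pentagons. Every other induced pentagon is either one of the
$P(n)$ pentagons of $H$, all of which survive, or consists of a loose vertex
$z$ and a three-edge path of $H$ between two neighbors of $z$ in distinct
nonadjacent classes $u,v$. Each such pair of neighbors has
$\pi_{uv}(n)=6t^2+O(t\|h\|)$ paths. In total $O(tT^3)$ of the paths fail because
they contain a third neighbor of $z$.
\end{proof}

\subsection{The two regimes}

From now on we consider a sequence of extremal graphs with $m\to\infty$.
Asymptotic notation refers to this sequence, and we pass to subsequences freely.

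\begin{proposition}[Approximate structure]\label{prop:regimes}
Suppose that $\delta(m)\to\infty$. Along a subsequence, $\alpha$ has a limit
$\alpha_0$, and there are templates for which one of the following holds.
\begin{enumerate}
\item[(L)] We have $\alpha_0\le1/3$ and $N=\lfloor x\rfloor$. With $j=m-40t^2$,
some loose vertex $z$ has $j/5+o(j)$ neighbors in each class $s_i$. There are
$o(j)$ other wrong pairs, and $\|h\|^2=o(j)$.
\item[(U)] We have $\alpha_0\ge1/3$, $N=\lceil x\rceil$, $T=o(k)$, and
$\|h\|^2=O(k)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Start with the templates of Proposition~\ref{prop:xu}(a). By \eqref{eq:m},
$m-40t^2=O(\delta(m))$, so $N=x+O(1)$. If $\alpha_0\in\{0,1\}$, then
$\delta(m)=o(k)$ and $N$ is the integer nearest to $x$. For $\alpha_0=1$ this
gives (U).

\emph{The case $\alpha_0=0$.} Here $j=\delta(m)=o(k)$ and $T+\|h\|^2=O(j)$.
Pass from $H$ to $G$ by adding the neutral edges first. Each later edit has the
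same effect as it has in $H$, up to $O(Tk^2)=o(k^3)$, so it loses at least
$5k^3$ pentagons. By Lemmas~\ref{lem:polynomial} and~\ref{lem:neutral},
\[
 I_5(G)\le192t^5-\tfrac32t^3|X|^2-5k^3T_-
 +6t^2\sum_z\mu(\mathbf d_z)+o(j^2k^2).
\]
On the other hand, \eqref{eq:lower} gives
\[
 I_5(G)\ge192t^5-\tfrac32t^3R_N+\bigl(\tfrac{12}5-o(1)\bigr)j^2t^2 .
\]
Since $|X|^2\ge R_N$, comparison yields both
\[
 |X|^2+T_-=O(1+j^2/k)=o(j)\quad\text{and}\quad
 \sum_z\mu(\mathbf d_z)\ge\bigl(\tfrac25-o(1)\bigr)j^2 .
\]
By \eqref{eq:edges} and \eqref{eq:m},
$\sum_zd(\mathbf d_z)\le T_+=j-|Y|^2/32+o(j)$. Lemma~\ref{lem:independent} now
shows that $|Y|^2=o(j)$ and that a single $z$ has $d(\mathbf d_z)=j+o(j)$.
Moreover $\mathbf d_z/j$ approaches an equality case of that lemma. After
relabeling the classes, (L) holds.

\emph{The case $0<\alpha_0<1$.} We follow the count in the proof of
\cite[Theorem~12.2]{Xu}. Let $B$ be the set of vertices in more than $k^{3/4}$
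wrong pairs, so $|B|=O(k^{1/4})$. For the moment, let all template parameters
refer to $H-B$ and $G-B$, except that $T_+$ also counts the edges from $B$ to
loose vertices outside $B$. Then $N=x+O(k^{1/4})$ and $\|h\|^2=O(k)$. For
$z\in B$, let $p_z\in[0,1]^\Omega$ record the proportion of each class adjacent
to $z$. Counting edges gives
\begin{equation}\label{eq:balance}
 5k(x-N)=E(h)+T_+-T_-+k\sum_{z\in B}d(p_z)+o(k).
\end{equation}
There are $O(k^{7/2})$ pentagons with two or more vertices in $B$. The number
meeting $B$ only in $z$ is $k^4c(p_z)+O(k^{7/2})$, since $O(k^3)$ four-sets
outside $B$ contain a wrong pair. Apply Lemma~\ref{lem:first} to $G-B$ and use
\eqref{eq:P}. This gives
\[
 I_5(G)\le192k^5-60(x-N)k^4-\bigl(\tfrac32|X|^2+24T_-\bigr)k^3
 +k^4\sum_{z\in B}c(p_z)+o(k^4).
\]
Define
\[
 U=\frac{3|X|^2}{8k},\qquad
 W=\frac{3|Y|^2}{8k}+\frac{12(T_++T_-)}k+\sum_{z\in B}\gamma(p_z).
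\]
Substituting \eqref{eq:balance} and using Proposition~\ref{prop:xu}(b), we obtain
\begin{equation}\label{eq:UW}
 U+W\le\min\{60\alpha_0(1-\alpha_0),\,20(1-\alpha_0)\}+o(1)\le\tfrac{40}3+o(1).
\end{equation}

Call $z\in B$ \emph{light} if $d(p_z)\le5/2$. Put $\zeta_z=d(p_z)/5$ for light
$z$, and $\zeta_z=d(p_z)/5-1$ otherwise. By \eqref{eq:c} and $c(p)\le60$, a light
vertex has $\gamma(p_z)\ge60\zeta_z(1-\zeta_z)$, any other vertex has
$\gamma(p_z)\ge60\zeta_z$, and every vertex of $B$ has
$\gamma(p_z)\ge30|\zeta_z|$. Put
\[
 \sigma=\sum_{z\in B}\zeta_z+\frac{T_+-T_-}{5k}+\frac{|Y|^2-3|X|^2}{160k}.
\]
Then $-U/20-W/30\le\sigma\le W/30$, so $|\sigma|\le2/3+o(1)$. By
\eqref{eq:balance}, $\sigma\equiv\alpha_0+o(1)\pmod1$. Hence we may assume that
$\sigma$ tends to $\alpha_0-1$ or to $\alpha_0$.

To \emph{reinsert} $z\in B$, choose a member of $\mathcal M$ nearest to $p_z$.
Put $z$ in class $v$ if this is $\one_{\cN(v)}$, and make $z$ loose if it is zero.
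By Proposition~\ref{prop:xu}(c), $z$ is then in $O(k\gamma(p_z))$ wrong pairs with
the classes of $H-B$. Reinsertion changes $h$ by $O(k^{1/4})$ in total, and $B$
contains only $o(k)$ pairs.

Suppose $\sigma\to\alpha_0-1$. Then $20(1-\alpha_0)\le U+\frac23W+o(1)$, so
\eqref{eq:UW} gives $W=o(1)$ and $\alpha_0\ge1/3$. Reinsert all of $B$. The new
template has $T=o(k)$, and \eqref{eq:m} gives
$m-40t^2=5k(\alpha_0-1)+o(k)$. Thus $N=\lceil x\rceil$, and (U) holds.

Suppose $\sigma\to\alpha_0$. Then $30\alpha_0\le40/3$, so $\alpha_0<1/2$. Let
$\zeta\le1/2$ be the largest $\zeta_z$ of a light vertex, or zero if there is
none. We have $60(1-\zeta)\sigma\le W$, so \eqref{eq:UW} gives
$\zeta\ge\alpha_0-o(1)$. The vertex $z$ attaining $\zeta$ therefore has
\[
 \gamma(p_z)\ge60\zeta(1-\zeta)\ge60\alpha_0(1-\alpha_0)-o(1).
\]
By \eqref{eq:UW} again, $\alpha_0\le1/3$, both inequalities are asymptotic
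equalities, and $U+W-\gamma(p_z)=o(1)$. Now \eqref{eq:c} and
Lemma~\ref{lem:independent} give $p_z\to\alpha_0\one_{\cN(\iota)}$ after
relabeling. Make $z$ loose and reinsert the rest of $B$. Then
$m-40t^2=5k\alpha_0+o(k)$, so $N=\lfloor x\rfloor$, and (L) holds.
\end{proof}

\section{Exact structure with a partial vertex}\label{sec:L}

\begin{proposition}\label{prop:L}
In case \textup{(L)}, the graphs eventually lie in $\cL(m)$.
\end{proposition}
\begin{proof}
Put $\beta=j/(5t)$. We have $j\to\infty$, and eventually $\beta\le0.34$.

\emph{Remove the stray edits.} Let $H^*$ be $H$ together with the edges of $G$
from $z$ to the classes $s_i$, and let $d_i$ count these edges in class $s_i$.
The \emph{value} of a pair $e$ in a graph is the number of induced pentagons
with $e$ present minus the number with $e$ absent. The graphs $G$ and $H^*$
differ in $o(j)$ pairs, so the values of any pair in them differ by $o(jk^2)$.
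In $H^*$ the values are as follows.
\begin{enumerate}
\item A pair from $z$ to a class $s_i$ has value $(24/5+o(1))jk^2$, by
\eqref{eq:partial}.
\item An edge of $H$ has value at least $(24-o(1))k^3$.
\item Any other pair $zu$ has value at most $(18/5+o(1))jk^2$. Indeed, a new
pentagon needs a three-edge induced path from $u$ to a neighbor of $z$. There
are none if $u$ is loose or in class $\iota$. A class in $\cP$ is nonadjacent to
just three of the $s_i$.
\item A nonedge of $H$ avoiding $z$ has value at most $O(k^2)$. Its value in $H$
is nonpositive, and $O(k^2)$ five-sets contain both it and $z$.
\end{enumerate}
Changing one pair alters the value of another by $O(k^2)=o(jk^2)$. If $G$ had
an edge of type (3) or (4), moving it to an unused position of type (1) would
increase $I_5$. If $G$ missed an edge of $H$, restoring it and deleting an edge
of type (1) would increase $I_5$, because $24j/5\le(8+o(1))k$. So $G=H^*$, and
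$I_5(G)$ is given by \eqref{eq:partial}.

\emph{Bound the imbalance.} We have
$\sum_{i<l}d_id_l\le\frac25(j-E(h))^2$ and $\pi_{il}=6t^2+O(t\|h\|)$. Since
$\|h\|^2=o(j)$, equations \eqref{eq:edges} and \eqref{eq:P} give
\begin{multline*}
 I_5(G)\le192t^5+\tfrac{12}5j^2t^2
 -\tfrac34t^3\bigl[(2-3\beta)|X|^2+\beta|Y|^2\bigr]\\
 +\beta t^3\bigl[o(\|h\|^2)+O(\|h\|)\bigr].
\end{multline*}
By \eqref{eq:lower},
\[
 I_5(G)\ge192t^5+\tfrac{12}5j^2t^2-\tfrac34t^3(2-3\beta)R_r-O(\beta t^3).
\]
As $2-3\beta\ge\beta$ and $|X|^2\ge R_r$, it follows that
\[
 |X|^2-R_r+|Y|^2\le o(\|h\|^2)+O(\|h\|+1).
\]
Hence $h$ is bounded. Moving one edge at $z$ from class $s_i$ to class $s_l$
changes \eqref{eq:partial} by
\begin{equation}\label{eq:move}
 (d_i-d_l-1)\pi_{il}+\sum_{c\ne i,l}d_c(\pi_{lc}-\pi_{ic}).
\end{equation}
The sum is $O(t^2)$, so the differences $d_i-d_l$ are bounded too.

\emph{Identify the classes.} Write $n=q\one+g$, and define $\xi,\omega$ by
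\eqref{eq:xiomega}. Comparing \eqref{eq:partialexp} with \eqref{eq:lower}, we get
\[
 \rho_-(m)-I_5(G)=12t^3\bigl[(1-2\beta)\xi+2\beta\omega
 +\beta^2\bigl(g(\cN[\iota])-b_r\bigr)\bigr]+O(t^2).
\]
By Lemma~\ref{lem:dense}, the bracket is at least
$(1-2\beta)\xi+(2\beta-\beta^2)\omega-2\beta^2$. For $\beta\le0.34$ this exceeds
$\beta/5$ unless $\xi=\omega=0$. Since $\beta t\to\infty$ and $G$ is extremal, $g$
is the indicator of a dense set $S$.

Finally, let $a_i\le4$ count the vertices $w_{ic}$ in $S$. By \eqref{eq:pi},
\[
 \sum_{c\ne i}\pi_{ic}=24q^2+\bigl(4|S\cap\cP|+2a_i\bigr)q+O(1).
\]
The sum in \eqref{eq:move} is therefore $2\beta(a_l-a_i)t^2+O(t)$, which is
eventually less than $3t^2$ in absolute value. If $d_i\ge d_l+2$, then
\eqref{eq:move} is positive. So the $d_i$ differ by at most one.
\end{proof}

\section{Exact structure on the sphere}\label{sec:U}

\begin{proposition}\label{prop:U}
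In case \textup{(U)}, the graphs eventually lie in $\cU(m)$.
\end{proposition}
\begin{proof}
Put $D=40t^2-m$ and $\kappa=|Y|^2+32T_++16T_-$. Then $D\to\infty$ and
$D/t\le10/3+o(1)$. By \eqref{eq:P3} we have $P_3(h)=O(t|Y|)$, and
$tP_4(h)+P_5(h)=O(t^3)$. Lemma~\ref{lem:first} and \eqref{eq:kappa} give
\[
 I_5(G)\le192t^5-16Dt^3-\tfrac12\kappa t^3+O\bigl(t^3(|Y|+1)\bigr)+o(t^3T).
\]
By \eqref{eq:upper}, $I_5(G)\ge192t^5-16Dt^3-O(t^3)$. Hence $Y$ and $T$ are
bounded. We may now use \eqref{eq:sphere}, and the error in
Lemma~\ref{lem:first} is $O(t^2\sqrt D)$. Comparison with \eqref{eq:upper} yields
\[
 0\le I_5(G)-\rho_+(m)\le\tfrac12Dt^2\bigl(\lambda(Y)-\lambda_m+o(1)\bigr)
 -\tfrac12(\kappa-\kappa_m)t^3 .
\]
Write $\kappa=\kappa_m+24i$ as in Lemma~\ref{lem:table}. If $i\ge1$, the right
side is negative, because $6.4\cdot10/3<24$. So $\kappa=\kappa_m$. Only finitely
many matrices $Y$ remain, so eventually $\lambda(Y)=\lambda_m$. The same lemma
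then gives $T=0$.
\end{proof}

\section{Bounded offsets}\label{sec:bounded}

Suppose now that $\delta(m)$ is bounded along the sequence. By
Proposition~\ref{prop:xu}(a) there are templates with bounded $T$ and $h$, and
$N$ is the integer nearest to $x$. Lemmas~\ref{lem:polynomial}
and~\ref{lem:first} give
\begin{equation}\label{eq:bounded}
 I_5(G)=192t^5-\tfrac32t^3\bigl(|X|^2+16T_-+4T_0\bigr)+O(t^2).
\end{equation}
This formula applies equally to any competitor with $m$ edges, the same $N$,
and bounded $T$ and $h$. So $G$ eventually minimizes the integer in
parentheses. In particular $T_0=0$, since any extra edge can be exchanged for
an isolated edge. Also $T_+T_-=0$, since a missing edge and an extra edge can be
cancelled. Write $\tau(d)=\lfloor2d^2/5\rfloor$ for the number of edges of the
five-partite Tur\'an graph on $d$ vertices.

\begin{proposition}[Extra edges]\label{prop:extra}
Suppose that $T_-=0$. Then $I_5(G)=P(n)+6t^2\tau(T)+O(t)$. If $T\ge2$, then
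eventually $G$ is triangle-free, all extra edges join one loose vertex $z$ to
the classes, and $\mu(\mathbf d_z)=\tau(T)$.
\end{proposition}
\begin{proof}
Form a graph $K$ on the extra edges, joining two when they go from a common
loose vertex to distinct nonadjacent classes. By Lemma~\ref{lem:neutral},
$I_5(G)=P(n)+6t^2e(K)+O(t)$. The graph $K$ has no $K_6$, by
Lemma~\ref{lem:independent}. Dividing $T$ edges at one loose vertex evenly among
the classes $s_i$ would give $e(K)=\tau(T)$. By extremality and Tur\'an's theorem,
$K$ is the Tur\'an graph. For $T\ge2$ it is connected, so one loose vertex carries
all extra edges.

Edges in different parts of $K$ end in nonadjacent classes. If two edges lie in
the same part, extend both by the same edges from the other four parts. We get
two independent five-sets of $\Cl$ with four common vertices. These coincide, so
the two edges end in the same class. Hence $G$ is triangle-free.
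\end{proof}

\begin{proposition}[Missing edges]\label{prop:missing}
Suppose that $T_+=0$. Then eventually $T\le3$, and deleting a suitable star with
$T$ edges from $H$ gives an extremal graph.
\end{proposition}
\begin{proof}
We may assume $T\ge2$.

\emph{Few edges are missing.} Lemma~\ref{lem:cover} gives a vector $n'$ with sum
$N$ such that $|X'|^2=|X|^2+16T-8$ and $|Y'|^2\le56$. If $E(n')\le m$, then adding
isolated edges to its blow-up improves \eqref{eq:bounded}. So
$E(n')\ge m+1=E(n)-T+1$. By \eqref{eq:edges}, this says
$|Y'|^2\ge|Y|^2+16T+8$. Hence $|Y|^2+16T\le48$. Either $T=3$ and $Y=0$, or $T=2$
and $|Y|\le4$.

\emph{Disjoint missing edges share no pentagon.} Let $uv$ be an edge of $\Cl$ of
direction $i$. Each of the eight other neighbors of $u$ or $v$ lies on six of its
pentagons, and each of the six remaining vertices lies on four. An edge of $H$
between these classes is therefore in $24t^3+t^2\ell_i(v)+O(t)$ pentagons, where
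\begin{align*}
 \ell_i(v)&=(2Ah-6h)_u+(2Ah-6h)_v\\
 &=-\frac32X_iv_i-\frac12\sum_{a<b,\ a,b\ne i}Y_{ab}v_av_b .
\end{align*}
Two incident edges of different directions share $6t^2+O(t)$ pentagons, and any
other two edges share $O(t)$. So the missing edges of $G$ minimize, among sets of
$T$ edges of $H$, the quantity
\begin{equation}\label{eq:loss}
 \sum\ell-6\cdot\#\{\text{incident pairs of different directions}\}.
\end{equation}

Suppose $Y=0$. Choose $v\in\Omega$ with $X_iv_i\ge0$ for the at most three
directions $i$ of missing edges. A star centered in class $v$ with the same list
of directions has no larger value of $\sum\ell$. Hence any two missing edges of
different directions are incident. Edges of the same direction share no pentagon.

Suppose instead that $T=2$, and that the missing edges are disjoint and lie on a
common pentagon. Let their directions be $i$ and $l$. Let $v$ and $v'$ be the
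classes of their respective ends adjacent to the fifth vertex of this pentagon.
Then $v$ and $v'$ differ exactly in two coordinates $a,b\notin\{i,l\}$. The value
of \eqref{eq:loss} is $\ell_i(v)+\ell_l(v')$. Consider the two stars with
directions $i,l$ centered in classes $v$ and $v'$. Their average value exceeds
this by
\[
 \tfrac12\bigl(\ell_l(v)-\ell_l(v')-\ell_i(v)+\ell_i(v')\bigr)-6
 =\tfrac12(\pm Y_{ai}\pm Y_{bi}\pm Y_{al}\pm Y_{bl})-6 .
\]
This is at most $|Y|-6<0$, a contradiction.

\emph{Pass to a star.} If the missing edges do not form a star, then two of them,
$e$ and $f$, are disjoint, because $H$ is triangle-free. Let $g$ be the third
missing edge, if there is one. No pentagon contains both $e$ and $f$. Say that $e$
is in no more pentagons of $H-g$ than $f$ is. Replace $f$ by an edge $e'$
obtained from $e$ by moving an end not on $g$ to a twin not on $g$. By symmetry,
no more pentagons are destroyed than before. If $g$ does not exist or meets $e$,
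we now have a star. Otherwise no pentagon contains two of $e,e',g$. Take the one
lying in the fewest pentagons of $H$, and use a three-edge star between the same
two classes instead.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

Theorem~\ref{thm:expansion} was proved in Section~\ref{sec:families}. It implies
\begin{equation}\label{eq:crude}
 \begin{aligned}
 \rho_-(m)&=192k^5-60\alpha(1-\alpha)k^4+O(k^3),\\
 \rho_+(m)&=192k^5-20(1-\alpha)k^4+O(k^3),
 \end{aligned}
\end{equation}
since $j=5k\alpha+O(1)$ and $D=5k(1-\alpha)+O(1)$.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
If no $J$ worked for the first assertion, there would be extremal graphs outside
$\cL(m)\cup\cU(m)$ with $\delta(m)\to\infty$. This contradicts
Propositions~\ref{prop:regimes}, \ref{prop:L}, and~\ref{prop:U}. By
\eqref{eq:crude},
\[
 \rho_+(m)-\rho_-(m)=20(1-\alpha)(3\alpha-1)k^4+O(k^3).
\]
Also $5k(1-\alpha)\ge J-O(1)$. Enlarging $J$ gives the last assertion.
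\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
The graphs in $\cL(m)\cup\cU(m)$ have the stated form. For $\delta(m)\le J$, apply
Propositions~\ref{prop:extra} and~\ref{prop:missing} to a sequence of supposed
counterexamples. A blow-up with a star removed has the stated form. A single
neutral edge lies in no pentagon, and it can be replaced by a pendant edge at a
new vertex.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:closed}]
We first prove \eqref{eq:closed1}. For $j>J$, its right side is $\rho_-(m)$, by
\eqref{eq:partial}. Write $j=5q/3+\theta$, so that $\theta\le-1/3$. By
Theorem~\ref{thm:exact}, the two families need to be compared only for bounded
$\theta$. In that range \eqref{eq:upper}, with $t=q+1/16$, gives
\[
 \rho_+(m)-\rho_-(m)=
 \Bigl(8\theta-\frac{35}{27}+\frac53\lambda_m-\frac{\kappa_m}2+o(1)\Bigr)q^3 .
\]
The row $N\equiv1$ of the table has $\frac53\lambda_m-\frac12\kappa_m\le\frac53$,
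so this is negative.

Let $j\le J$. Then $N=16q$, and minimality in \eqref{eq:bounded} gives $X=0$ and
$T_-=0$. Thus $h$ is an integer vector with $Ah=h$. Put $u=E(h)=\|h\|^2/2$, so
that $T=j-u$. By \eqref{eq:P3} and Proposition~\ref{prop:extra},
\[
 I_5(G)=192q^5+q^2\Bigl(6\tau(j-u)-4\sum_vh_v^3\Bigr)+O(q).
\]
Since $\tau(j)\ge\tau(j-u)+\tau(u)$, it suffices to show that
$4|\sum_vh_v^3|<6\tau(u)$ when $h\ne0$. For then $h=0$, and
Proposition~\ref{prop:extra} gives the exact count $192q^5+6q^2\tau(j)$.

Let $M=|h_w|$ be the largest absolute value of an entry. The sums of $h$ over
$\cN(w)$ and over the complement of $\cN[w]$ are $h_w$ and $-2h_w$. So
$\sum_v|h_v|\ge4M$ and $2u\ge M^2+3M$. If $M=1$, then $\sum_vh_v^3=0$ and
$u\ge2$, as required. If $M\ge2$, then $u\ge5$. Using
$|y^3-y|=(|y|+1)(y^2-|y|)$ for integers $y$, we get
\[
 4\Bigl|\sum_vh_v^3\Bigr|=4\Bigl|\sum_v(h_v^3-h_v)\Bigr|
 \le4(M+1)(2u-4M)\le(u+2)^2<6\tau(u).
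\]

Now consider \eqref{eq:closed2}, with $N=16q$ and $D=12i$. Here $\kappa_m=0$. By
\eqref{eq:Z} and \eqref{eq:edges}, the blow-ups with $Y=0$ and $m$ edges are given
by $X=8z$ with $z\in\Z^5$ and $|z|^2=2i$. By \eqref{eq:Yzero}, their largest
pentagon count is the right side of \eqref{eq:closed2}. If $D\le J$, then
\eqref{eq:kappa} and minimality in \eqref{eq:bounded} force $Y=0$ and $T=0$. If
$D>J$, write $D=10q/3+\theta$ with $\theta\le0$. Again only bounded $\theta$ needs
attention. There \eqref{eq:lower}, with $r=15$, and \eqref{eq:upper} give
\begin{align*}
 \rho_-(m)&=192q^5-\tfrac{160}3q^4-8\theta q^3+o(q^3),\\
 \rho_+(m)&=192q^5-\tfrac{160}3q^4+\bigl(\tfrac{100}{27}-16\theta\bigr)q^3+o(q^3).
\end{align*}
The second is larger.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:remainder}]
For $\delta(m)>J$, use Theorem~\ref{thm:exact} and \eqref{eq:crude}. For
$\delta(m)\le J$, the second term of \eqref{eq:xu} is $O(k^3)$, and
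Proposition~\ref{prop:xu}(a) applies. In the range of \eqref{eq:closed1} we have
$k=q+\alpha/16$ and $j=5q\alpha+5\alpha^2/32$. Substitution shows that the
remainder in \eqref{eq:xu} equals
\[
 \tfrac{15}4\alpha^2(2-3\alpha)q^3+O(q^2).
\]
For $j=q$ we have $\alpha\to1/5$, so it has order $m^{3/2}$.
\end{proof}

\section*{Dependence on computation}

The arguments given here use no computer calculation. They do rely on
Proposition~\ref{prop:xu}, whose proof in \cite{Xu} includes an exact flag
algebra certificate and, for the bound $c(p)\le60$, an exhaustive check of the
subsets of $\Cl$.

\end{document}
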